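\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\ec}{\varepsilon_{\rm c}}
\newcommand{\kH}{k_{\rm H}}
\newcommand{\bt}{\bar{\tau}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sharp Stability Criteria for Networks of Noisy Bistable Elements\\ with Arbitrary Time Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf ABSTRACT}\newline
A network of noisy bistable elements in which every link has its own time delay is studied at arbitrary noise strength $D$, without a two-state or Gaussian approximation. For unstructured delays we prove that every nonuniform distribution has a higher Hopf threshold than the uniform delay with the same mean $\bt$. For symmetric unimodal distributions the threshold is found explicitly and grows with the width. Structured delays can have the opposite effect: a two-group arrangement lowers the threshold by a factor approaching $\pi/2$, and no arrangement lowers it by more than a factor $\pi$. For the nonlinear Langevin network with an arbitrary delay matrix, the mean field of a large system becomes small from any initial history, and stays small in mean square for all times, if the coupling satisfies $|\varepsilon|<D/\langle x^2\rangle_0$ or $0<-\varepsilon\bt<1$. Both constants are optimal, since beyond them the trivial equilibrium can be linearly unstable. The two criteria extend to sparse networks with nonuniform couplings and many inputs per element.

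\vspace{2ex}
\noindent{\bf KEY WORDS}\newline
Stochastic dynamics, distributed delays, nonlinear Fokker--Planck equation, global stability

\section{Introduction}

Ensembles of coupled bistable elements are a standard setting for the competition between noise and collective order. With instantaneous global coupling their ordering transition is well understood \citep{DZ,Dawson,Shiino}, and relaxation rates independent of the system size are known up to the critical point \citep{BBD}. Delayed couplings add oscillatory states, and it then matters how the delays are distributed over the links.

\citet{HT03} described the case of identical (uniform) delays by a dichotomous, i.e.\ two-state, theory. They extended it to delays which depend on the transmitting element \citep{HTa,HTb}, and concluded that a spread of the delays stabilizes the trivial equilibrium and that, for symmetric distributions, the frequencies depend only on the mean delay. Simulations suggested that delays depending on both ends of a link behave in the same way. The theory is restricted to weak noise and weak coupling, and strong noise was left as an open problem.

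\citet{PJ} later located the instability for a single delay at finite noise from the linearized Fokker--Planck equation, and \citet{Touboul} derived mean-field limits for random delays. For a scalar first-order delay equation the uniform delay is the least stable one with a given mean. This was shown by \citet{KK} among symmetric distributions and by \citet{BC} in general. Their results apply to the two-state model, but not to the Langevin model, which has infinitely many relaxation modes. Long-time estimates for finite networks with memory require convex confinement \citep{LeMeur} or a perturbatively weak interaction \citep{HM}.

Here we treat the Langevin model at every noise strength and with an arbitrary matrix of delays. Theorem~\ref{t1} proves the stabilizing effect of unstructured delays. Theorem~\ref{t2} shows that it can be reversed by structured delays and bounds the loss. Theorem~\ref{t3} gives global stability criteria with optimal constants for the finite nonlinear network.

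\section{The model}

The network consists of $N$ overdamped particles in the potential $V=-x^2/2+x^4/4$,
\begin{equation}\label{model}
\dot x_i=f(x_i)+h_i(t)+\sqrt{2D}\,\dot W_i,\qquad
h_i(t)=\sum_{j=1}^N J_{ij}\,x_j(t-\tau_{ij}),
\end{equation}
where $f=x-x^3$, $D>0$, and the $W_i$ are independent Wiener processes. The delays lie in $[0,\tau_*]$. The history on $[-\tau_*,0]$ is deterministic, measurable and bounded by $R$. The couplings satisfy
\[
\sum_j|J_{ij}|\le k,\qquad \sum_jJ_{ij}^2\le\kappa\le k^2\qquad\text{for all }i,
\]
with $k>0$. Thus $k^2/\kappa$ measures the number of inputs per element.

The model of \citet{HTa} is that of \emph{global coupling}, $J_{ij}=\varepsilon/N$, for which $k=|\varepsilon|$ and $\kappa=\varepsilon^2/N$. In this case we say that the delay matrix has \emph{mean at most $\bt$} if all its row and column averages are at most $\bt>0$. Averages over the noise are written $\langle\cdot\rangle$. For a random variable we put $\|Y\|=\langle Y^2\rangle^{1/2}$ and $Y_+=\max(Y,0)$.

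Since $f'\le1$, two elements driven by the same noise and by fields $h$, $\tilde h$ obey
\begin{equation}\label{comp}
(x-\tilde x)_+(t)\le e^{t-s}(x-\tilde x)_+(s)+\int_s^te^{t-u}(h-\tilde h)_+(u)\,du .
\end{equation}
With Picard iteration and Gronwall's inequality this gives unique solutions, as well as a bound on $\max_i\|h_i(t)\|$ on bounded time intervals which does not depend on $N$.

A mean-field description exists for any delay matrix, provided that one density is kept for each element. Let $\bar x_i$ have the same noise and history as $x_i$, but the deterministic field $\bar h_i$ defined by
\begin{equation}\label{mf}
\partial_t\rho_i=-\partial_x[(f+\bar h_i)\rho_i]+D\partial_x^2\rho_i,\qquad
\bar h_i(t)=\sum_jJ_{ij}m_j(t-\tau_{ij}).
\end{equation}
Here $\rho_i$ is the density of $\bar x_i$ and $m_i=\langle\bar x_i\rangle$. The $\bar x_i$ are independent. The usual coupling argument \citep{Sznitman} gives the following estimate.

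\begin{lemma}\label{l1}
For every history and every delay matrix,
\[
\|\bar x_i-m_i\|\le\sqrt D\,e^t,\qquad
\|x_i-\bar x_i\|\le\sqrt{\kappa D}\,t\,e^{(1+k)t},\qquad
\|h_i-\bar h_i\|\le\sqrt{\kappa D}\,(1+kt)e^{(1+k)t}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula the mean square difference $y$ of two independent copies of $\bar x_i$ satisfies $\dot y\le2y+4D$, which gives the first bound. Let $\Delta(t)=\max_i\sup_{s\le t}\|x_i(s)-\bar x_i(s)\|$. By independence, $\|h_i-\bar h_i\|\le k\Delta+\sqrt{\kappa D}\,e^t$. Now apply (\ref{comp}) and Gronwall's inequality.
\end{proof}

\section{Fokker--Planck Theory}

We first derive the linear response of one element and the characteristic equation of the network. We then obtain two nonlinear estimates.

In a constant field $H$ an element has the stationary density $\rho^H\propto e^{(Hx-V)/D}$. We denote averages over it by $\langle\cdot\rangle_H$, and set
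\begin{equation}
M(H)=\langle x\rangle_H,\qquad \ec=\frac1{M'(0)}=\frac{D}{\langle x^2\rangle_0}.
\end{equation}
The trivial equilibrium of (\ref{mf}) is $\rho_i=\rho^0$. Three known facts will be used.
\begin{itemize}
\item[(F1)] Since $V$ is even and $V'$ is convex on $[0,\infty)$, $M$ is concave on $[0,\infty)$ \citep[the GHS inequality,][]{EMN}. Hence $0\le M(H)\le H/\ec$ for $H\ge0$.
\item[(F2)] Since the confinement is quartic, the dynamics at fixed $H$ is ultracontractive \citep{DS}. Its spectrum is discrete. Its transition density divided by $\rho^H$ is bounded for each $t>0$, and tends to $1$ as $t\to\infty$ uniformly in both arguments.
\item[(F3)] Since $V$ is a strongly convex function plus a bounded one, $\int\rho\ln(\rho/\rho^H)\le C\int\rho\,[\partial_x\ln(\rho/\rho^H)]^2$ with $C$ independent of $H$ \citep[the Bakry--\'Emery and Holley--Stroock criteria, see][]{BGL}.
\end{itemize}

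Let $\psi_n$ be the orthonormal eigenfunctions of $\mathcal L=D\partial_x^2+f\partial_x$ in $L^2(\rho^0)$ with nonzero eigenvalues $-\lambda_n$, where $0<\lambda_1<\lambda_2<\dots$, and expand $x=\sum q_n\psi_n$. With $\rho=\rho^0(1+u)$ the linearized Fokker--Planck equation reads $\partial_tu=\mathcal Lu+hV'/D$, and $V'=-\mathcal Lx$. The response of $m$ to a field $h\propto e^{\lambda t}$ is therefore
\begin{equation}\label{chi}
\chi(\lambda)=\sum_n\frac{c_n}{\lambda+\lambda_n},\qquad c_n=\frac{\lambda_nq_n^2}{D}\ge0 .
\end{equation}
Here $\sum c_n=\langle xV'\rangle_0/D=1$ and $\chi(0)=1/\ec$. For $\omega>0$ we write $\chi(\ii\omega)=G(\omega)e^{-\ii\phi(\omega)}$ with $0<\phi<\pi/2$.

\begin{lemma}\label{l2}
The gain $G$ decreases strictly from $1/\ec$, and $\omega G$ increases to $1$. The phase satisfies $\phi(0+)=0$, $\phi(\infty)=\pi/2$ and
\begin{equation}\label{phase}
\omega\phi'>-\sin\phi\cos\phi\ge-\tfrac12 .
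\end{equation}
\end{lemma}

\begin{proof}
Partial fractions give
\[
G^2=\sum_n\frac{b_n}{\lambda_n^2+\omega^2},\qquad
b_n=2\lambda_nc_n\sum_l\frac{c_l}{\lambda_n+\lambda_l}\ge0 .
\]
The limits follow from $\chi(0)=1/\ec$ and $\ii\omega\chi(\ii\omega)\to1$. Finally,
\[
\omega\tan\phi=\sum_n\frac{c_n\omega^2}{\lambda_n^2+\omega^2}\Big/\sum_n\frac{c_n\lambda_n}{\lambda_n^2+\omega^2}
\]
has an increasing numerator and a decreasing denominator. Its derivative is positive, which is (\ref{phase}).
\end{proof}

For global coupling the characteristic equation of (\ref{mf}) is
\begin{equation}\label{det}
\det[\mathbf 1-\varepsilon\chi(\lambda)K(\lambda)]=0,\qquad K_{ij}=e^{-\lambda\tau_{ij}}/N .
\end{equation}
The trivial equilibrium is called linearly stable if there is no root with $\re\lambda\ge0$. In this half-plane the operator norm of $K$ is at most $1$ and $|\chi|\le\min(1/\ec,1/|\lambda|)$. Hence such roots satisfy $|\lambda|\le|\varepsilon|$, and there are none if $|\varepsilon|<\ec$. For $\varepsilon>\ec$ there is a positive real root, because $\varepsilon\chi$ times the Perron eigenvalue of $K$ passes from $\varepsilon/\ec$ to $0$ along the positive axis. The pitchfork threshold is thus $\ec$ for all delays.

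For $\varepsilon=-k$ let $\kH\le\infty$ be the smallest $k$ at which linear stability fails. A root with $\re\lambda>0$ persists under small changes of $k$, and $\lambda=0$ is never a root. Therefore $\kH$ is the smallest $k$ for which there is a root $\ii\omega$ with $\omega>0$.

If $\tau_{ij}=\tau_j$, then $K$ has rank one and (\ref{det}) reduces to
\begin{equation}\label{scalar}
1=\varepsilon\chi(\lambda)\hat P(\lambda),\qquad \hat P(\lambda)=\int_0^\infty e^{-\lambda\tau}P(d\tau),
\end{equation}
where $P$ is the distribution of the delays. The same equation holds for $N\to\infty$ if the $\tau_{ij}$ are drawn independently from a law $P$ on $[0,\tau_*]$. To see this, let $\mathbf e=(1,\dots,1)^T/\sqrt N$, $\Pi=\mathbf e\mathbf e^T$ and $A=K-\hat P\Pi$. The entries of $A$ are independent, centred and $O(1/N)$, so the expectation of ${\rm tr}(AA^*)^2$ is $O(1/N)$. As $A$ is Lipschitz in $\lambda$ uniformly in $N$, its norm tends to zero in probability, uniformly on compact sets. The determinant in (\ref{det}) is the product of $\det(\mathbf 1-\varepsilon\chi A)\ne0$ and $1-\varepsilon\chi\hat P\,\mathbf e^T(\mathbf 1-\varepsilon\chi A)^{-1}\mathbf e$. By Hurwitz's theorem its roots in $\re\lambda>-\lambda_1$ converge locally to those of (\ref{scalar}). We call the delays \emph{unstructured} in these two cases, and we define $\kH$ by (\ref{scalar}) for any law $P$ on $[0,\infty)$.

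Let us now return to the nonlinear network (\ref{model}) with general couplings. The first estimate compares each element with one in a constant field and lowers this field step by step. It is a stochastic version of the small-gain iteration for monotone systems \citep{ESS}.

\begin{lemma}\label{l3}
(i) There are $C=C(D,k)$ and $t_0=t_0(D,k,R,\tau_*)$ such that $\|h_i(t)\|\le C$ for all $i$ and $t\ge t_0$.

(ii) If $k<\ec$ and $\eta>0$, there are $C=C(D,k,\eta)$ and $t_0=t_0(D,k,\eta,R,\tau_*)$ such that $\|h_i(t)\|\le\eta+C\sqrt\kappa$ for all $i$ and $t\ge t_0$.
\end{lemma}

\begin{proof}
Consider one element on $[t-1,t]$. Put
\[
B(s)=\sqrt{2D}\,[W(s)-W(t-1)],\qquad b=\max|B|,\qquad g(s)=\int_{t-1}^se^{-2k(s-r)}|h(r)|\,dr .
\]
The function $u=x-B-g-b$ satisfies $\dot u\le f(x)+2kg$. Whenever $u\ge u_*=\sqrt{2+4k}$ we have $x\ge u+g$, and hence $\dot u\le(1+2k)x-x^3\le-u^3/2$. So $u$ cannot cross $u_*$ upwards. It cannot stay above $u_*$ on the whole interval either, since that would give $u(t)\le1$. Applying the same argument to $-x$ we find
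\begin{equation}\label{crude}
|x(t)|\le U(t)+\int_0^1e^{-2ks}|h(t-s)|\,ds,\qquad U=u_*+2b,
\end{equation}
whatever the value of $x(t-1)$.

Define $d_H(t)=\max_i\|(|h_i(t)|-H)_+\|$ and $H_0=2k\langle U\rangle$. We insert (\ref{crude}) into the definition of $h_i$. The variables $U_j(t-\tau_{ij})$ are independent for different $j$, so $\sum_j|J_{ij}|U_j(t-\tau_{ij})$ has mean at most $H_0/2$ and standard deviation at most $C\sqrt\kappa$. With $|h_j|\le H_0+(|h_j|-H_0)_+$ and Minkowski's inequality,
\[
d_{H_0}(t)\le C\sqrt\kappa+\tfrac12\sup_{[t-1-\tau_*,\,t]}d_{H_0}\qquad(t\ge1+\tau_*).
\]
On $[0,1+\tau_*]$ the function $d_{H_0}$ is bounded by some $C_0(D,k,R,\tau_*)$. Iteration gives
\begin{equation}\label{start}
d_{H_0}(t)\le2C\sqrt\kappa+2C_0\,2^{-t/(1+\tau_*)},
\end{equation}
which proves (i).

For (ii) fix $H\ge0$, $\delta>0$ and $L\ge1$. Let $Y_j^\pm(t)$ be the supremum, over all starting points at time $t-L$, of the position at time $t$ of an element with constant field $H$ and noise $\pm W_j$. By (\ref{crude}) it has finite variance. The position increases with the starting point, so monotone convergence and (F2) give $\langle Y_j^\pm\rangle\le M(H)+\delta$ for sufficiently large $L$. By (\ref{comp}),
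\[
\pm x_j(t)\le Y_j^\pm(t)+e^L\int_0^L(|h_j(t-s)|-H)_+\,ds .
\]
We insert this into $h_i$ and into $-h_i$, choosing the sign for each $j$ according to that of $J_{ij}$. Independence for different $j$ and (F1) yield
\begin{equation}\label{step}
d_{H'}(t)\le C\sqrt\kappa+kLe^L\sup_{[t-L-\tau_*,\,t]}d_H,\qquad H'=\frac{k}{\ec}H+k\delta,
\end{equation}
for $t\ge L+\tau_*$. Choose $\delta$ so that the fixed point of the contraction $H\mapsto H'$ is less than $\eta/2$. Starting from $H_0$, a finite number of steps leads to a level $H\le\eta/2$. Their number and their constants depend only on $D$, $k$ and $\eta$. By (\ref{start}) and (\ref{step}), $d_H(t)\le C\sqrt\kappa+\eta/2$ for all sufficiently large $t$.
\end{proof}

The second estimate uses the free energy of the network without delays \citep{Shiino}, and treats the delays as a perturbation which the dissipation must absorb. For deterministic neural networks this idea was used by \citet{YMW}. Suppose that
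\begin{equation}\label{theta}
J\text{ is symmetric and negative semidefinite},\qquad
\sum_j|J_{ij}|\tau_{ij}\le\theta,\quad\sum_i|J_{ij}|\tau_{ij}\le\theta,\quad\theta<1 .
\end{equation}
The delay matrix need not be symmetric. Below, $|\cdot|$ is the Euclidean norm in $\mathbb R^N$.

\begin{lemma}\label{l4}
Under (\ref{theta}) there are $C,\gamma>0$, depending only on $D,k,\theta,\tau_*$, such that the solutions of (\ref{mf}) satisfy
\[
|m(t)|^2\le CQe^{-\gamma t}\quad\text{for }t\ge t_1=1+\tau_*,\qquad Q=N+\int_0^{t_1}|\bar h|^2dt .
\]
\end{lemma}

\begin{proof}
Define
\[
S_i=D\int\rho_i\ln\frac{\rho_i}{\rho^0},\qquad v_i=\bar h_i-D\partial_x\ln\frac{\rho_i}{\rho^0},\qquad I_i=\int\rho_iv_i^2,\qquad I=\sum_iI_i .
\]
Equation (\ref{mf}) reads $\partial_t\rho_i=-\partial_x(\rho_iv_i)$. Hence $\dot m_i=\int\rho_iv_i$, and for almost all $t>0$
\begin{equation}\label{balance}
\dot m_i^2\le I_i,\qquad \dot S_i=\bar h_i\dot m_i-I_i\le\tfrac12\bar h_i^2-\tfrac12I_i .
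\end{equation}
By Girsanov's formula, the entropy of $\rho_i(1)$ relative to the law of an uncoupled element with the same starting point is at most $(4D)^{-1}\int_0^1\bar h_i^2$. By (F2) that law is bounded by $C\rho^0$. Thus $S_i(1)\le C+\frac14\int_0^1\bar h_i^2$, and (\ref{balance}) gives
\begin{equation}\label{init}
\sum_iS_i(t_1)+\int_1^{t_1}I\,dt\le CQ .
\end{equation}
The entropy inequality and (F1) give $S_i\ge Hm_i-D\ln\langle e^{Hx/D}\rangle_0\ge Hm_i-H^2/(2\ec)$ for all $H$, so $S_i\ge\ec m_i^2/2$. The free energy $F=\sum_iS_i-\frac12m\cdot Jm$ therefore satisfies
\begin{equation}\label{Fbound}
\tfrac12\ec|m|^2\le F\le C\sum_iS_i .
\end{equation}

With $\zeta=\bar h-Jm$ we have $\dot F=-I+\zeta\cdot\dot m\le-\frac12I+\frac12|\zeta|^2$. For $H=(Jm)_i$ we also have $v_i-\zeta_i=-D\partial_x\ln(\rho_i/\rho^H)$ and, by Jensen's inequality, $D\int\rho_i\ln(\rho_i/\rho^H)\ge S_i-Hm_i$. Summing over $i$ and using (F3),
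\[
F\le\sum_iS_i-m\cdot Jm\le C_1(I+|\zeta|^2).
\]
Consequently
\begin{equation}\label{dF}
\frac{d}{dt}\big(e^{\gamma t}F\big)\le e^{\gamma t}\Big[-\big(\tfrac12-\gamma C_1\big)I+\big(\tfrac12+\gamma C_1\big)|\zeta|^2\Big].
\end{equation}

For $t\ge t_1$ we can write $\zeta_i=-\sum_jJ_{ij}\int_{t-\tau_{ij}}^t\dot m_j$. The Cauchy--Schwarz inequality and the row condition in (\ref{theta}) give $\zeta_i^2\le\theta\sum_j|J_{ij}|\int_{t-\tau_{ij}}^tI_j$. The column condition then gives
\[
\int_{t_1}^te^{\gamma s}|\zeta|^2ds\le\theta^2e^{\gamma\tau_*}\int_1^te^{\gamma s}I\,ds .
\]
Since $\theta<1$, we can choose $\gamma>0$ with $(\frac12+\gamma C_1)\theta^2e^{\gamma\tau_*}\le\frac12-\gamma C_1$. Integrating (\ref{dF}) from $t_1$ yields $e^{\gamma t}F(t)\le CF(t_1)+C\int_1^{t_1}I$. The claim follows from (\ref{init}) and (\ref{Fbound}).
\end{proof}

\section{Results}

We begin with the linear stability of the globally coupled network with negative feedback, $\varepsilon=-k$. Define $\omega_0$ and $k_0$ by
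\begin{equation}\label{w0}
\omega_0\bt+\phi(\omega_0)=\pi,\qquad k_0=1/G(\omega_0).
\end{equation}
Any solution has $\pi/2<\omega_0\bt<\pi$, so by (\ref{phase}) the left side has a positive derivative there. Hence there is exactly one solution.

\begin{theorem}[Unstructured delays]\label{t1}
Let $D>0$, and let $P$ be a law on $[0,\infty)$ with mean $\bt\in(0,\infty)$.

(i) If $P$ is symmetric about $\bt$ and unimodal, stability is first lost at the frequency $\omega_0$ and at no other, and
\begin{equation}\label{formula}
\kH=k_0\Big/\int\cos[\omega_0(\tau-\bt)]\,P(d\tau).
\end{equation}
In particular $\kH=k_0$ for the uniform delay. For any other such $P$, $\kH$ increases strictly when $P$ is stretched about its mean within $[0,2\bt]$.

(ii) Every $P$ other than the uniform delay, symmetric or not, has $\kH>k_0$.
\end{theorem}

\begin{proof}
(i) By Khinchin's theorem \citep{Feller}, $P$ is a mixture of rectangular distributions on $[\bt-a,\bt+a]$ with $0\le a\le\bt$. Thus $\hat P(\ii\omega)=e^{-\ii\omega\bt}\varphi(\omega)$, where $\varphi$ is the average of $\sinc\omega a=\sin(\omega a)/(\omega a)$ over $a$. A root $\ii\omega$ of (\ref{scalar}) requires
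\[
\omega\bt+\phi(\omega)=n\pi,\qquad kG(\omega)|\varphi(\omega)|=1,
\]
with an integer $n\ge1$. For $n=1$ we have $\omega=\omega_0$ and $\varphi(\omega_0)>0$, and there is indeed a root at the coupling (\ref{formula}). For $n\ge2$ we have $\omega>\omega_0$, and it suffices to show for each $a$ that
\begin{equation}\label{modes}
G(\omega)\,|\sinc\omega a|<G(\omega_0)\sinc\omega_0a .
\end{equation}

If $\omega_0a\le2\pi/3$, this follows from Lemma~\ref{l2}, because $\sinc$ decreases on $[0,\pi]$ and $|\sinc u|\le1/\pi<\sinc(2\pi/3)$ for $u\ge\pi$.

Otherwise put $s=\bt-a$, so that $\omega_0s<\pi/3$. At both frequencies $|\sin\omega a|=|\sin(\omega s+\phi)|$, and therefore
\[
aG(\omega)\,|\sinc\omega a|=\Big|\sum_lc_l\Phi_l(\omega)\Big|,\qquad
\Phi_l(\omega)=\frac{\cos\omega s+\lambda_ls\,\sinc\omega s}{\lambda_l^2+\omega^2}.
\]
It is enough to prove $|\Phi_l(\omega)|<\Phi_l(\omega_0)$. As long as $\omega s\le\pi/2$, $\Phi_l$ is nonnegative and strictly decreasing. If $\omega s>\pi/2$, put $y=\lambda_ls$. Using $\sinc(\pi/3)>4/5$,
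\[
\frac{|\Phi_l(\omega)|}{s^2}\le\frac{2/\pi}{\sqrt{y^2+\pi^2/4}},\qquad
\frac{\Phi_l(\omega_0)}{s^2}\ge\frac{\frac12+\frac45y}{y^2+\pi^2/9}.
\]
The second bound exceeds the first, since
\[
\big(\tfrac12+\tfrac45y\big)\sqrt{y^2+\pi^2/4}\ge\tfrac\pi4+\tfrac45y^2>\tfrac2\pi\big(y^2+\tfrac{\pi^2}9\big).
\]
This proves (\ref{modes}). The monotonicity in the width follows from (\ref{formula}) and $\omega_0|\tau-\bt|<\pi$.

(ii) For $0<\alpha<\pi$ and $u\ge0$ we have
\begin{equation}\label{tangent}
u\ge\frac\alpha2\,[1+\cos(u-\alpha)]+\sin(u-\alpha),
\end{equation}
with equality only at $u=\alpha$. Indeed, with $y=u-\alpha$ the difference of the two sides is $y-\sin y+\frac\alpha2(1-\cos y)$. This is positive for $y>0$. For $-\alpha\le y<0$ it is at least $(1+\cos y)(\tan\frac{|y|}2-\frac{|y|}2)>0$.

Suppose that (\ref{scalar}) has a root $\ii\omega$, $\omega>0$, for some $k\le k_0$. Then
\[
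\int e^{\ii\omega\tau}P(d\tau)=r\,e^{\ii\alpha},\qquad \alpha=\pi-\phi(\omega),\qquad
1\ge r=\frac1{kG(\omega)}\ge\frac{G(\omega_0)}{G(\omega)} .
\]
By Lemma~\ref{l2}, $\omega\le\omega_0$ and $r\ge\omega/\omega_0$. We set $u=\omega\tau$ in (\ref{tangent}) and average over $P$, which is not a point mass:
\[
\omega\bt>\frac\alpha2(1+r)\ge\alpha\sqrt{\omega/\omega_0}.
\]
With (\ref{w0}) this says that $\omega/[\pi-\phi(\omega)]^2$ is larger at $\omega$ than at $\omega_0$. But by (\ref{phase}) the logarithmic derivative of this function is at least $(1-2/\pi)/\omega>0$, which is a contradiction.
\end{proof}

If $\chi$ is replaced by a single relaxation mode, (\ref{w0}) and (\ref{formula}) become the primary Hopf line of \citet{HTa}, and part (ii) becomes the result of \citet{BC} for a damped first-order equation. The dichotomous pitchfork threshold $4D/(4-3D)$ diverges at $D=4/3$. The exact threshold is $\ec=D+D^2+O(D^3)$ for weak noise and $\ec\simeq\Gamma(\frac14)\sqrt D/[2\Gamma(\frac34)]$ for strong noise.

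Next we allow the delays to be arranged in any way.

\begin{theorem}[Structured delays]\label{t2}
Let $D>0$.

(i) Every delay matrix with mean at most $\bt$ has
\[
\kH\ge 1/G(1/\bt)>k_0/\pi .
\]

(ii) Divide the network into two equal groups, with delay $2\bt$ within each group and no delay between the groups. There is a root with $\re\lambda>0$ for all $k$ slightly larger than
\[
k_1=\frac1{\re\chi(\ii\omega_1)},\qquad\text{where}\quad\omega_1\bt+\phi(\omega_1)=\frac\pi2 .
\]
As $\bt\to0$, $k_1\bt\to1$ whereas $k_0\bt\to\pi/2$. For all sufficiently large $\bt$ we also have $k_1<k_0$, and both tend to $\ec$. The first bound in (i) is asymptotically attained in both limits.
\end{theorem}

\begin{proof}
(i) At a root $\ii\omega$ the matrix $K$ has the eigenvalue $\mu=-1/[k\chi(\ii\omega)]$, whose real part is negative. The entries of $K-\Pi$ are bounded in modulus by $\omega\tau_{ij}/N$, so by Schur's test its norm is at most $\omega\bt$. If $v$ is a unit eigenvector, then $v^*\Pi v\ge0$ and
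\[
|\mu|\le|\mu-v^*\Pi v|=|v^*(K-\Pi)v|\le\omega\bt .
\]
Also $|\mu|\le1$. Thus $1\le kG(\omega)\min(1,\omega\bt)$, and by Lemma~\ref{l2} the right side is largest at $\omega=1/\bt$. The same lemma gives $G(1/\bt)\le\omega_0\bt\,G(\omega_0)<\pi/k_0$.

(ii) All row and column averages equal $\bt$. The vector which is $+1$ on one group and $-1$ on the other is an eigenvector of $K$ with eigenvalue $\frac12(e^{-2\lambda\bt}-1)$. Hence $\lambda$ is a root when $k$ equals
\[
k(\lambda)=\frac{2}{\chi(\lambda)(1-e^{-2\lambda\bt})},\qquad
k(\ii\omega)=\frac{e^{\ii(\omega\bt+\phi-\pi/2)}}{G\sin\omega\bt}.
\]
At a solution $\omega_1$ we have $\cos\phi=\sin\omega_1\bt<\omega_1\bt$. It follows that $k(\ii\omega_1)=k_1$ and, by (\ref{phase}), that $\bt+\phi'(\omega_1)>0$. The latter shows that $\omega_1$ is unique. Since $\re(k'/k)=\bt+\phi'$ at this point, it also shows that the root moves into the right half-plane as $k$ increases.

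For $\bt\to0$ both $\omega_0$ and $\omega_1$ diverge. Then $\omega_0\bt\to\pi/2$ and $\omega_1\bt\to0$, and Lemma~\ref{l2} gives
\[
k_0\bt=\frac{\omega_0\bt}{\omega_0G(\omega_0)}\to\frac\pi2,\qquad
k_1\bt=\frac{\omega_1\bt}{\sin\omega_1\bt}\,\frac1{\omega_1G(\omega_1)}\to1,\qquad
\frac{\bt}{G(1/\bt)}\to1 .
\]
For $\bt\to\infty$ both frequencies vanish and $\omega_0/\omega_1\to2$. With $\nu_j=\sum c_n\lambda_n^{-j}$, and using $\nu_2^2\le\nu_1\nu_3$,
\[
\re\chi(\ii\omega)=\nu_1-\nu_3\omega^2+O(\omega^4),\qquad G(\omega)\le\nu_1-\tfrac12\nu_3\omega^2+O(\omega^4).
\]
Thus $G(\omega_0)<\re\chi(\ii\omega_1)$ for large $\bt$. Both quantities, as well as $G(1/\bt)$, tend to $\nu_1=1/\ec$.
\end{proof}

In the arrangement of part (ii), half of the links of each element have delay $2\bt$ and half have none. If the same two values are distributed in an unstructured way, then $\re\hat P(\ii\omega)\ge0$, so that (\ref{scalar}) has no imaginary root for any negative coupling and $\kH=\infty$. The distribution of the delays alone therefore does not decide whether the trivial equilibrium is stable. The agreement observed by \citet{HTa} between pairwise and transmitter-dependent delays holds for independently drawn delays, but not in general.

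Finally we turn to the finite Langevin network. The unstable mode in Theorem~\ref{t2} does not show in the ordinary mean field. We therefore consider all weighted mean fields
\[
X_w(t)=\frac1N\sum_jw_jx_j(t),\qquad |w_j|\le1,
\]
with deterministic weights.

\begin{theorem}[Global stability]\label{t3}
Let $D>0$, and assume either (a) $k<\ec$, or (b) condition (\ref{theta}). For every $\eta>0$ there are $C$ and $t_0$ such that every solution of (\ref{model}) satisfies
\begin{equation}\label{global}
\|X_w(t)\|\le\eta+C\sqrt{\kappa+1/N}\qquad\text{for all }t\ge t_0\text{ and all }w .
\end{equation}
In case (a), $C$ depends only on $D,k,\eta$. In case (b) it also depends on $\theta$ and $\tau_*$. The time $t_0$ depends on the same quantities and on $R$ and $\tau_*$.

In particular, consider globally coupled networks with any delay matrices of mean at most $\bt$ and with entries at most $\tau_*$. Then
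\begin{equation}\label{region}
\lim_{N\to\infty}\,\limsup_{t\to\infty}\|X_w(t)\|=0\qquad\text{whenever}\qquad
-\max(\ec,1/\bt)<\varepsilon<\ec .
\end{equation}
\end{theorem}

\begin{proof}
(a) Add an element $0$ which transmits nothing and has $J_{0j}=kw_j/N$ and $\tau_{0j}=0$. Its field is $h_0=kX_w$. The enlarged network satisfies our assumptions with $\max(\kappa,k^2/N)$ in place of $\kappa$, so Lemma~\ref{l3}(ii) applies.

(b) Fix $T\ge t_1$, and let $t-T$ exceed the time in Lemma~\ref{l3}(i). We condition on the noise up to time $t-T$ and start the mean-field equations (\ref{mf}) at that time from the actual history of the network. The constants in Lemmas~\ref{l1} and \ref{l4} do not depend on this history.

By Lemmas~\ref{l1} and \ref{l3}(i), $\|\bar h_i\|\le\|h_i\|+\|h_i-\bar h_i\|\le C$ during the following time interval of length $t_1$. Hence $\langle Q\rangle\le CN$, and Lemma~\ref{l4} gives $\langle|m(t)|^2\rangle\le CNe^{-\gamma T}$ with $C$ independent of $T$. We now write $x_j=m_j+(\bar x_j-m_j)+(x_j-\bar x_j)$. The middle terms are conditionally independent and centred, so Lemma~\ref{l1} gives
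\[
\|X_w(t)\|\le Ce^{-\gamma T/2}+\sqrt{D/N}\,e^T+\sqrt{\kappa D}\,Te^{(1+k)T}.
\]
Choosing $T$ so that the first term is less than $\eta$ proves (\ref{global}).

For global coupling with $\varepsilon<0$, the matrix $J=\varepsilon\Pi$ is negative semidefinite and we may take $\theta=|\varepsilon|\bt$. This gives (\ref{region}).
\end{proof}

None of the constants in (\ref{region}) can be improved, at any noise strength, without admitting a linearly unstable trivial equilibrium. For $\varepsilon>\ec$ every delay matrix gives a positive real root. On the negative side, Theorem~\ref{t2}(ii) gives
\[
\frac{k_1}{\max(\ec,1/\bt)}\to1\qquad\text{both for }\bt\to0\text{ and for }\bt\to\infty .
\]
In these two limits the worst-case linear threshold and the global threshold of Theorem~\ref{t3} therefore agree to leading order.

\section{Summary and conclusions}

We have analysed networks of noisy bistable elements with delays that depend on both ends of each link, at arbitrary noise strength. For unstructured delays the main conclusions of the dichotomous theory hold exactly. Nonuniformity always raises the Hopf threshold, and for symmetric unimodal distributions the first instability has a frequency which depends on the delays only through their mean. Structured delays can instead lower the threshold. For short delays the critical value of $|\varepsilon|\bt$ drops from $\pi/2$ for the uniform delay to $1$ for the worst arrangement. Below this value, or for $|\varepsilon|<\ec$, no arrangement and no initial history can sustain collective order in a large network. Theorem~\ref{t3} also covers sparse and nonuniform couplings, with arbitrary signs in case (a), provided that each element has many inputs.

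Theorems~\ref{t1} and \ref{t2} concern linear stability, and the optimality of Theorem~\ref{t3} is meant in that sense. At intermediate delays a gap remains between the globally stable region and the Hopf line. Part of it is to be expected, since the transition can be hysteretic at weak noise \citep{HTb}. The exact worst arrangement in this range, and the behaviour of networks with only a few inputs per element, remain open.

\end{document}
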